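\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\mc}{\mathcal}
\newcommand{\U}{\mc{U}}
\newcommand{\Uf}{\mathring{\mc{U}}}
\newcommand{\A}{\mc{A}}
\newcommand{\W}{\mc{W}}
\newcommand{\V}{\mc{V}}
\newcommand{\R}{\mc{R}}
\newcommand{\J}{\mc{I}}
\newcommand{\Oh}{\widehat{\mc{O}}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\e}{\epsilon}
\newcommand{\es}{{\bm\epsilon}}
\newcommand{\eb}{{\underline{\bm\epsilon}}}
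\newcommand{\ef}{{\overline{\bm\epsilon}}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vac}{\ket{\mathbf{0}}}

\begin{document}
\title[Oscillator representations without classical limits]
{Oscillator representations of quantum affine orthosymplectic superalgebras without classical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon, Lee and Okado obtained by fusion a family of irreducible $q$-oscillator representations of the quantum affine superalgebras of type $XB$ ($X=B,D$), and proved that truncation carries it to the corresponding families for two ordinary quantum affine algebras. We give a short proof of their theorem which needs no classical limit, covering quantum group or super duality. Multiplicities in tensor powers are compared by concatenating parity sequences, and the reality of the fundamental representations is read off from the Yang--Baxter equation.
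\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
A Fock space with both bosonic and fermionic sites contains a purely bosonic and a purely fermionic Fock space. Passing to these subspaces is called \emph{truncation}. In the super duality of Cheng, Lam and Wang \cite{CLW}, it explains why tensor powers of oscillator representations and of spin representations decompose by the same rule.

Kwon, Lee and Okado \cite{KLO24,KLO26} carried this picture over to quantum affine algebras. In \cite{KLO26} they start from an alternating sequence $\es$ of $0$'s and $1$'s, with constant subsequences $\eb$ and $\ef$, and obtain monoidal categories and functors
\begin{equation}\label{eq:diagram}
\xymatrixcolsep{3pc}\xymatrixrowsep{0.3pc}\xymatrix{
 & \Oh_{\es} \ar_{\tr_{\eb}}[dl]\ar^{\tr_{\ef}}[dr] & \\
 \Oh_{\eb} & & \Oh_{\ef}}
\end{equation}
The top category consists of modules over a quantum affine superalgebra of type $BB$ or $DB$. The left one consists of $q$-oscillator representations of type $D^{(2)}_{m+2}$ or $A^{(2)\dagger}_{2m}$, and the right one of finite-dimensional representations of type $D^{(2)}_{m+1}$ or $B^{(1)}_m$. In each category there are fundamental representations $\W_{l,\e}(x)$, and modules $\W_\e(\bm l,\bm c)$ defined as images of products of normalized $R$-matrices. The main theorem \cite[Theorem 6.11]{KLO26} says that $\W_\e(\bm l,\bm c)$ is zero or an irreducible object of $\Oh_\e$, and that these modules correspond under \eqref{eq:diagram}. We reprove it here as Theorem \ref{thm:main}.

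\subsection{}
Two facts carry the weight of the proof in \cite{KLO26}. The first describes the tensor powers of the Fock space $\W_\e$ over the subalgebra of finite type, together with the truncations of their summands. It is imported from \cite{CLW} through a classical limit. As $\W_\e$ has no suitable limit at $q=1$, this requires an extension of the twistors of \cite{CFLW} to isotropic odd roots, a comparison with Yamane's superalgebras, and the linkage principle. The second fact is that the normalized $R$-matrix of $\W_{l,\e}$ with itself is the identity at $z=1$. It is transported from the finite-dimensional theory \cite{Kas02,KKKO}, using the generic irreducibility of tensor products and the stability of spectral decompositions in the rank.

We prove both facts directly. The outside results needed for Theorem \ref{thm:main} are the decomposition of polynomial representations of type $A$ (Proposition \ref{prop:typeA}) and Drinfeld's construction of the universal $R$-matrix (Section \ref{subsec:univ}). From \cite{KLO26} we take only the definitions.

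\subsection{}
The argument runs as follows.

\subsubsection*{Step 1.}
Let $d_\e$ be the multiplicity in $\W_\e^{\ot\ell}$ of the summand labelled by a fixed partition. Adding empty sites on the left cannot decrease it, and neither can deleting sites. Hence
\[
d_\e\le d_{(\e',\e)}\le d_{\e'}
\]
for any two sequences for which the label makes sense, and equality follows by symmetry. This replaces the passage through $q=1$. Enlarging a sequence and then truncating it was used in \cite[Section 6]{KL} to constrain highest weights in type $A$; here the same move determines the multiplicities.

\subsubsection*{Step 2.}
We compute the $R$-matrix $\R(z)$ of $\W_\e\ot\W_\e$ on a single bosonic site. The formula is known \cite{KO,KwO}, and the recursion behind it is the elementary half of \cite[Lemma 6.4]{KLO26}. The other half of that lemma is not needed.

\subsubsection*{Step 3.}
The $R$-matrix of $\W_{l,\e}$ with itself is a product of four copies of $\R$, as in \cite{KRS}. At $z=1$ it has the same limit as the average of two products of three copies, and the Yang--Baxter equation evaluates both to $-1$ (Lemma \ref{lem:real}). For finite-dimensional modules, related criteria for reality are proved in \cite[Section 4]{KKOP} by other means. The theorem then follows by the argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which we include because our modules are infinite-dimensional.

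\subsection*{Organization}
Sections \ref{sec:def} and \ref{sec:tr} set up the modules and their truncations. Sections \ref{sec:finite}, \ref{sec:R} and \ref{sec:fusion} carry out \emph{Steps 1}, \emph{2} and \emph{3}. Appendix \ref{sec:app}, which the main theorem does not use, shows that the functors \eqref{eq:diagram} are defined on the whole of $\Oh_\es$.

\section{Quantum affine superalgebras and the module $\W(x)$}\label{sec:def}

\subsection{The Fock space}
We use the following notation:
\begin{itemize}
\item $\kk$: an algebraic closure of $\mathbb{C}(q^{1/2})$, and $[r]=(q^r-q^{-r})/(q-q^{-1})$,
\item $v=\sqrt{-1}\,q^{-1/2}$, so that $q=-v^{-2}$,
\item $\e=(\e_1,\dots,\e_n)\in\{0,1\}^n$, where $n\ge2$, and $n\ge4$ unless $\e$ is constant,
\item $q_a=q$ if $\e_a=0$, and $q_a=v^2$ if $\e_a=1$,
\item $P_\e=\Z\La\oplus\bigoplus_a\Z\de_a$, with the symmetric bicharacter $\bq$ given by
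\[
\bq(\de_a,\de_b)=q_a^{\de_{ab}},\qquad \bq(\La,\de_a)=v^{-1},\qquad \bq(\La,\La)=1,
\]
\item $\W_\e$: the space with basis $\ket{\m}$, where $\m\in\Z_+^n$ and $m_a\le1$ whenever $\e_a=1$,
\item $b_a^*\ket\m=\ket{\m+\be_a}$ and $b_a\ket\m=[m_a]\ket{\m-\be_a}$, where $\be_a$ is the $a$-th unit vector and inadmissible kets are $0$.
\end{itemize}
We view $m_a$ as the number of particles at the \emph{site} $a$. The vector $\ket\m$ has weight $\La+\sum m_a\de_a$ and \emph{degree} $\sum m_a$. For $\mu\in P_\e$, the operator $k_\mu$ acts on vectors of weight $\nu$ by $\bq(\mu,\nu)$. Put
\begin{equation}\label{eq:finite}
\begin{aligned}
\alpha_i&=\de_{i+1}-\de_i, & e_i&=b_ib_{i+1}^*, & f_i&=b_i^*b_{i+1}\qquad(1\le i<n),\\
\alpha_n&=-\de_n, & e_n&=b_n, & f_n&=b_n^*.
\end{aligned}
\end{equation}

Fix $X\in\{B,D\}$ and $m\ge2$. Let $\es=(0,1,0,\dots,1,0)$ have length $2m+1$ if $X=B$, and let $\es=(1,0,\dots,1,0)$ have length $2m$ if $X=D$. Its subsequences of all $0$'s and of all $1$'s are denoted by $\eb$ and $\ef$. For these three sequences only, we add a node $0$ depending on $x\in\kk^\times$. With $\sigma=1+\e_1$, put
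\begin{equation}\label{eq:affine}
\begin{aligned}
\alpha_0&=\de_1, & e_0&=x\,b_1^*, & f_0&=x^{-1}b_1 &&(X=B),\\
\alpha_0&=\de_1+\de_\sigma, & e_0&=x\,b_1^*b_\sigma^*, & f_0&=x^{-1}b_1b_\sigma &&(X=D).
\end{aligned}
\end{equation}

\subsection{The algebras}
Write $k_i=k_{\alpha_i}$. Evaluation on $\ket\m$ gives $k_\mu k_\nu=k_{\mu+\nu}$ and
\begin{equation}\label{eq:rel}
\begin{gathered}
k_\mu e_ik_\mu^{-1}=\bq(\mu,\alpha_i)e_i,\qquad k_\mu f_ik_\mu^{-1}=\bq(\mu,\alpha_i)^{-1}f_i,\\
e_if_j-f_je_i=\de_{ij}\gamma_i(k_i-k_i^{-1}).
\end{gathered}
\end{equation}
Here $\gamma_i$ is $1/(v-v^{-1})$ if $\alpha_i=\pm\de_a$, it is $[2]/(q-q^{-1})$ if $\alpha_i=2\de_1$, and it is $1/(q-q^{-1})$ otherwise. Let $\U_\e$ be the Hopf algebra with these generators and relations, in which the $k_\mu$ are group-like and
\[
\Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i .
\]
Omitting the node $0$ gives the algebra $\Uf_\e$ of finite type, and omitting the nodes $0$ and $n$ gives the algebra $\A_\e$ of type $A$. These two are defined for every $\e$.

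The $\U_\e$-module \eqref{eq:finite}--\eqref{eq:affine} is denoted by $\W_\e(x)$. For any module $M$, let $M(x)$ be its twist by $e_0\mapsto xe_0$, $f_0\mapsto x^{-1}f_0$. We drop the subscript $\e$ when it is fixed.

\begin{rem}{\rm
Up to rescaling the generators, the algebras of \cite{KLO26} are the quotients of $\U_\e$ by Serre relations. These relations hold on tensor products of the $\W_\e(x)$ (see Lemma \ref{lem:radical}), and imposing them changes neither submodules nor homomorphisms. Their explicit form is therefore irrelevant until Appendix \ref{sec:app}.}
\end{rem}

\begin{lem}\label{lem:connected}
Let $\e=\es,\eb,\ef$. Any basis vector of $\W_\e(x)$ can be sent to a non-zero multiple of any other by a monomial in the $f_i$, and also by a monomial in the $e_i$. In particular, $\W_\e(x)$ is irreducible.
\end{lem}
\pf Starting from $\vac$, we reach any $\ket\m$ by creating particles at the site $n$ and moving them to the left, filling the sites $1,2,\dots$ in turn. This uses only $f_1,\dots,f_n$. Conversely, each of $f_0,\dots,f_{n-1}$ lowers $\sum am_a$, so from any $\ket\m$ we reach a basis vector killed by all of them. It is $\vac$, or else $X=D$ and it is $\ket{\be_1}$. In the latter case $f_0f_\sigma f_{\sigma+1}\cdots f_n$ leads on to $\vac$. Finally, $e_i$ reverses each step made by $f_i$. \qed

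\section{Truncation functors}\label{sec:tr}

Let $\e'$ be the subsequence of $\e$ on the sites $s_1<\dots<s_r$, and regard $P_{\e'}\subset P_\e$. For a weight module $V$, put $\tr_{\e'}(V)=\bigoplus_{\mu\in P_{\e'}}V_\mu$. This operation is exact. On modules whose particle numbers are non-negative it commutes with tensor products, so $\tr_{\e'}(\W_\e^{\ot\ell})=\W_{\e'}^{\ot\ell}$. With $s_{r+1}=n+1$, set
\[
E_j=e_{s_{j+1}-1}\cdots e_{s_j+1}e_{s_j},\qquad F_j=f_{s_j}f_{s_j+1}\cdots f_{s_{j+1}-1}\qquad(1\le j\le r).
\]
When $\e=\es$ and $\e'=\eb,\ef$, set also
\[
(E_0,F_0)=\begin{cases}
(e_0,f_0)&\text{if }(X,\e')=(B,\eb),\\
(e_1e_0,f_0f_1)&\text{if }(X,\e')=(B,\ef)\text{ or }(D,\eb),\\
(e_2e_0,f_0f_2)&\text{if }(X,\e')=(D,\ef).
\end{cases}
\]
In each case the weight of $E_j$ is the $j$-th simple root $\alpha_j'$ of $\e'$.

\begin{lem}\label{lem:tr}
On $\W_{\e'}^{\ot\ell}\subset\W_\e^{\ot\ell}$, the elements $E_j,F_j,k_\mu$ $(\mu\in P_{\e'})$ act as the generators $e_j,f_j,k_\mu$ attached to $\e'$. For $j=0$ this holds with arbitrary spectral parameters on the factors.
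\end{lem}
\pf In each monomial, every letter after the first one applied removes a particle from a deleted site. The only particle there is the one left by the preceding letter. So a term of the iterated coproduct survives only if all the letters act on the same tensor factor. In other words, $E_j$ and $F_j$ act on tensor products of truncations by $1\ot E_j+E_j\ot k_{\alpha'_j}^{-1}$ and $F_j\ot1+k_{\alpha'_j}\ot F_j$. On a single factor they reduce to \eqref{eq:finite}--\eqref{eq:affine} for $\e'$, because $b_ab_a^*=1$ on an empty site. \qed
\smallskip

Thus truncation sends submodules of tensor products of the $\W_\e(x)$, and homomorphisms between them, to the same kind of objects for $\e'$.

\begin{rem}{\rm
In \cite[Section 3]{KLO26} the action on $\tr_{\e'}(V)$ is defined by $q$-commutators of two generators. One term of each $q$-commutator begins by removing a particle from a deleted site, and so vanishes. The other is a non-zero multiple of $E_j$ or $F_j$. The two definitions therefore agree up to rescaling the generators.}
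\end{rem}

\section{Tensor powers of $\W$ in finite type}\label{sec:finite}

\subsection{Polynomial representations}
In this section $\e$ is arbitrary. Let
\begin{itemize}
\item $\cP_\e$: the set of partitions $\la$ with $\la_{M+1}\le N$, where $\e$ has $M$ zeros and $N$ ones,
\item $\la^\e=\sum m_a\de_a$ for $\la\in\cP_\e$, defined as follows: for $a=n,n-1,\dots,1$, remove from what is left of $\la$ its first row if $\e_a=0$ or its first column if $\e_a=1$, and let $m_a$ be the number of boxes removed,
\item $V_\e(\la)$: the irreducible $\A_\e$-module of highest weight $\la^\e$, where we ignore shifts of weights by $\Z\La$,
\item $\V_\e^{(\la,\ell)}$: the irreducible $\Uf_\e$-module of highest weight $\ell\La+\la^\e$.
\end{itemize}
Both modules are understood to be $0$ if $\la\notin\cP_\e$. We write $\la_1'$ for the number of rows of $\la$.

The following is the quantum form of the theory of Berele and Regev \cite{BR}. See \cite{BKK}, and \cite[Section 3 and Proposition 4.5]{KY} for the present conventions with the sites numbered in reverse.

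\begin{prop}\label{prop:typeA}
The degree $i$ part of $\W_\e$ is $V_\e((i))$. Tensor products of the $V_\e(\la)$ are direct sums of such modules, and the character of $V_\e(\la)$ is the hook Schur polynomial of $\la$. In particular, $\tr_{\e'}(V_\e(\la))\cong V_{\e'}(\la)$, and $V_\e((i))\ot V_\e((j))\cong\bigoplus_{r=0}^{\min(i,j)}V_\e((i+j-r,r))$.
\end{prop}

\subsection{Decomposition of $\W_\e^{\ot\ell}$}
We begin with the usual polarization argument (cf.\ \cite{BKK} and \cite[Lemma 5.9(1)]{KLO26}).

\begin{lem}\label{lem:ss}
$\W_\e^{\ot\ell}$ is a direct sum of irreducible highest weight $\Uf_\e$-modules.
\end{lem}
\pf The module is defined over $\Q(v)$, which we make into an ordered field. Declare the $\ket\m$ orthogonal, with $(\ket\m,\ket\m)=\prod_a\prod_{j=1}^{m_a}q^{1-j}[j]$. This form is positive definite, since $q^{1-j}[j]=1+q^{-2}+\dots+q^{2-2j}$. The $k_\mu$ are self-adjoint. By \eqref{eq:finite}, the adjoint of $e_i$ is $q_{i+1}f_ik_i^{-1}$ for $i<n$, and that of $e_n$ is $vf_nk_n^{-1}$. The same formulas hold for the product form on $\W^{\ot\ell}$, because
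$\Delta(f_ik_i^{-1})=1\ot f_ik_i^{-1}+f_ik_i^{-1}\ot k_i^{-1}$.
Weight spaces are finite-dimensional, so every submodule has an orthogonal complement, which is again a submodule.

An irreducible summand is generated by a vector of maximal weight in its lowest degree. Up to a scalar, this is its only vector killed by all the $e_i$, so the summand stays irreducible over $\kk$. \qed
\smallskip

Fix $\ell\ge1$. The generators $e_n$ and $f_n$ have degrees $-1$ and $1$, and $\A_\e$ has degree $0$. Let $H_\e\subset\W_\e^{\ot\ell}$ be the common kernel of all elements of $\Uf_\e$ of negative degree. It is an $\A_\e$-submodule.

Let $L$ be an irreducible summand with highest weight vector $u$. Its part of lowest degree is $\A_\e u$. This lies in $H_\e$, and is isomorphic to some $V_\e(\la)$ by Proposition \ref{prop:typeA}. Any $\A_\e$-highest weight vector of $L\cap H_\e$ is killed by $e_n$, and so is a multiple of $u$. Hence
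\begin{equation}\label{eq:LH}
L\cong\V_\e^{(\la,\ell)},\qquad L\cap H_\e\cong V_\e(\la).
\end{equation}
For $\la\in\cP_\e$, the multiplicity $d_\e(\la)$ of $\V_\e^{(\la,\ell)}$ in $\W_\e^{\ot\ell}$ is therefore finite, and equals that of $V_\e(\la)$ in $H_\e$.

\begin{thm}\label{thm:decomp}
The number $d_\e(\la)$ is the same for all $\e$ with $\la\in\cP_\e$. It is non-zero if and only if $2\la_1'\le\ell$. Moreover,
\begin{equation}\label{eq:square}
\W_\e\ot\W_\e\cong\bigoplus_{i\ge0}\V_\e^{((i),2)}.
\end{equation}
\end{thm}
\pf If $\e'$ is a subsequence of $\eta$, then by Lemma \ref{lem:tr} each generator of $\Uf_{\e'}$ acts as an element of $\Uf_\eta$ of the same degree. Thus
\begin{equation}\label{eq:incl}
\tr_{\e'}(H_\eta)\subset H_{\e'},
\end{equation}
and Proposition \ref{prop:typeA} gives $d_\eta(\la)\le d_{\e'}(\la)$ for $\la\in\cP_{\e'}$.

Now let $\la\in\cP_\e\cap\cP_{\e'}$, and take for $\eta$ the concatenation $(\e',\e)$. A highest weight vector of $\W_\e^{\ot\ell}$ is also one of $\W_\eta^{\ot\ell}$, since each new $e_i$ removes a particle from a new site, which is empty. As $\la^\e=\la^\eta$, we obtain
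\[
d_\e(\la)\le d_\eta(\la)\le d_{\e'}(\la).
\]
Exchanging $\e$ and $\e'$ proves the first claim.

For $\e=(1^n)$, the elements $e_n,f_n,k_n^{\pm1}$ generate $U_v(\mathfrak{sl}_2)$, and $\W^{\ot\ell}$ is finite-dimensional. On the weight $\ell\La+\la^\e$ the element $k_n$ acts by $v^{\ell-2\la_1'}$. So $d_\e(\la)\ne0$ forces $2\la_1'\le\ell$.

Next let $\ell=2$ and $\e_n=0$, and put $u_r=\ket{r\be_n}/[r]!$. The weight space of $2\La+i\de_n$ has the basis $u_{i-r}\ot u_r$ $(0\le r\le i)$ and is killed by $e_1,\dots,e_{n-1}$. Since $e_n(u_s\ot u_r)=u_s\ot u_{r-1}+v^{-1}q^ru_{s-1}\ot u_r$, the kernel of $e_n$ on it is spanned by
\begin{equation}\label{eq:w}
w_i=\sum_{r=0}^i\kappa_r\,u_{i-r}\ot u_r,\qquad \kappa_0=1,\quad \kappa_{r+1}=-v^{-1}q^r\kappa_r .
\end{equation}
This proves \eqref{eq:square}, for all $\e$ by the first claim.

Finally, let $2\la_1'\le\ell$ and $\e=(1^n)$ with $n\ge\la_1$. Take the tensor product of the highest weight vectors of $\V_\e^{((\la_j),2)}$ $(1\le j\le\la_1')$ and $\ell-2\la_1'$ copies of $\vac$. It is a highest weight vector of weight $\ell\La+\la^\e$, so $d_\e(\la)\neq0$. \qed

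\begin{cor}\label{cor:tr}
If $\e'$ is a subsequence of $\e$ and $2\la_1'\le\ell$, then $\tr_{\e'}(\V_\e^{(\la,\ell)})\cong\V_{\e'}^{(\la,\ell)}$.
\end{cor}
\pf By the theorem, the two sides of \eqref{eq:incl} have the same character, so they are equal. Realize $\V_\e^{(\la,\ell)}$ as a summand $L$ of $\W_\e^{\ot\ell}$. Then $\tr_{\e'}(L)\cap H_{\e'}=\tr_{\e'}(L\cap H_\e)\cong V_{\e'}(\la)$. Now apply \eqref{eq:LH} to the summands of $\tr_{\e'}(L)$. \qed
\smallskip

From now on $\e$ is one of $\es,\eb,\ef$. Following \cite{KLO26}, let $\mc{O}_\e$ be the category of direct sums of the $\V_\e^{(\la,\ell)}$ with $2\la_1'\le\ell$, in which the multiplicities are finite and $\ell$ is bounded. Let $\Oh_\e$ be the category of $\U_\e$-modules which satisfy the Serre relations and restrict to objects of $\mc{O}_\e$.

\section{$R$-matrices}\label{sec:R}

\subsection{The universal $R$-matrix}\label{subsec:univ}
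Let $\U^+$, $\U^-$ and $\U^0$ be generated by the $e_i$, the $f_i$ and the $k_\mu$, respectively. The algebras $\U^\pm$ are free, and are graded by the multidegree $\beta=(\beta_0,\dots,\beta_n)\in\Z_+^{n+1}$. Let $\J^\pm\subset\U^\pm$ be the radicals of the Drinfeld pairing. They are graded ideals containing the Serre elements. We use two standard facts, valid for any symmetric bicharacter; see \cite{Hec}, \cite[Sections 2.4 and 3.1]{AY}, and \cite{Lu} for the case of a Cartan datum.
\begin{itemize}
\item[(D1)] $\J^\pm\U^0$ is a Hopf ideal of $\U^\pm\U^0$. Also $[\J^+,f_i]\subset\J^+\U^0$ and $[e_i,\J^-]\subset\J^-\U^0$.
\item[(D2)] There is a formal sum $\Theta=\sum_\beta\Theta_\beta$, with $\Theta_\beta\in\U^+_\beta\ot\U^-_\beta$ and $\Theta_0=1$, having the following property. For weight modules $M,N$ killed by $\J^\pm$, let $\Pi$ act on $M_\mu\ot N_\nu$ by $\bq(\mu,\nu)$. Then, degree by degree in $\beta$, the map $\R^\univ_{M,N}=\mathrm{flip}\circ\Pi^{-1}\circ\Theta$ is $\U$-linear and satisfies
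\begin{align*}
\R^\univ_{M,N\ot N'}&=(\id\ot\R^\univ_{M,N'})(\R^\univ_{M,N}\ot\id),\\
\R^\univ_{M\ot M',N}&=(\R^\univ_{M,N}\ot\id)(\id\ot\R^\univ_{M',N}),
\end{align*}
and hence the Yang--Baxter equation.
\end{itemize}

The next lemma makes (D2) applicable. In its proof, the square of the antipode $S$ plays the part of the Casimir operator in \cite{GK}.

\begin{lem}\label{lem:radical}
The ideals $\J^\pm$ kill $\W_\e(x)$, and hence all tensor products of such modules.
\end{lem}
\pf We treat $\J^+$; the proof for $\J^-$ is symmetric. Suppose that $u\in\J^+_\beta$ acts non-trivially on $\W(x)$, with $\beta$ minimal. By (D1), $u$ commutes with all the $f_i$ on $\W(x)$, so it is bijective by Lemma \ref{lem:connected}. No non-zero translation preserves the set of weights of $\W$. Hence $\sum\beta_i\alpha_i=0$ in $P_\e$. This forces $\beta_n>0$, as $\alpha_0,\dots,\alpha_{n-1}$ are linearly independent.

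For $u'\in\J^+_\beta$, the element $\Delta(u')-1\ot u'-u'\ot1$ is a sum of tensors having one factor in $\J^+_\gamma\U^0$ for some $\gamma<\beta$. The antipode axiom then gives $S(u')=-u'$ on $\W(x)$. Since $S(u)\in\J^+_\beta$, we get $S^2(u)=u$ on $\W(x)$. But $S^2(e_i)=\bq(\alpha_i,\alpha_i)^{-1}e_i$, so $\prod_i\bq(\alpha_i,\alpha_i)^{\beta_i}=1$. This is impossible, because each $\bq(\alpha_i,\alpha_i)$ is $-1$ or a positive power of $q_n$, and $\bq(\alpha_n,\alpha_n)=q_n$. \qed
\smallskip

Let $\mc{D}_\e$ be the class of submodules of the products $\W_\e(x_1)\ot\cdots\ot\W_\e(x_\ell)$. By Theorem \ref{thm:decomp} and Lemma \ref{lem:radical},
\begin{equation}\label{eq:DinO}
\mc{D}_\e\subset\Oh_\e .
\end{equation}
Let $M,N\in\mc{D}_\e$, and let $z$ be an indeterminate. On a given weight space of $M(z)\ot N$, only finitely many $\Theta_\beta$ contribute to each power of $z$, and the constant term of $\Theta$ is unipotent. So $\R^\univ_{M(z),N}$ is an isomorphism $M(z)\ot N\to N\ot M(z)$ over $\kk(\!(z)\!)$.

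By an \emph{$R$-matrix for $(M,N)$} we mean a multiple $r(z)$ of this map by an element of $\kk(\!(z)\!)^\times$, all of whose entries are rational in $z$. If no entry has a pole at $x/y$, then $r(x/y):M(x)\ot N(y)\to N(y)\ot M(x)$ is $\U$-linear. By (D2), $R$-matrices restrict to $R$-matrices for submodules, compose to $R$-matrices for tensor products, and satisfy the Yang--Baxter equation.

\begin{lem}[cf.\ \cite{KKKO}]\label{lem:KKKO}
Let $M,N\in\mc{D}_\e$ with $N$ irreducible. Let $r(z)$ and $r'(z)$ be $R$-matrices for $(M,N)$ and $(M,M)$, both regular at $z=1$, with $r'(1)=\id$. Then the image of $r(1)$ is zero or irreducible.
\end{lem}
\pf Let $L\subset N\ot M$ be a non-zero submodule. The $R$-matrix $(\id\ot r'(z))(r(z)\ot\id)$ for $(M,N\ot M)$ maps $M\ot L$ to $L\ot M$. At $z=1$ this reads
\[
(r(1)\ot\id)(M\ot L)\subset L\ot M .
\]
Let $K$ be the smallest subspace of $N$ with $L\subset K\ot M$. Applying linear forms to the last factor, we find $r(1)(M\ot K)\subset L$. The formulas for $\Delta$ show that $K$ is stable under the $k_\mu$, and then under the $e_i$ and $f_i$. Hence $K=N$. So the image of $r(1)$ lies in every non-zero submodule of $N\ot M$. \qed

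\subsection{Normalized $R$-matrix on $\W_\e(x)\ot\W_\e(y)$}
Let $\R_\e(z)$ be the multiple of $\R^\univ_{\W(z),\W(1)}$ which fixes $\vac\ot\vac$. Let $\mc{P}_i$ be the projection onto the $i$-th summand of \eqref{eq:square}.

\begin{lem}\label{lem:unique}
Over $\kk(\!(z)\!)$, the map $\R_\e(z)$ is the only $\U_\e$-linear map $\W(z)\ot\W(1)\to\W(1)\ot\W(z)$ which fixes $\vac\ot\vac$.
\end{lem}
\pf Two such maps differ by an endomorphism $\sum t_i\mc{P}_i$ of $\W(z)\ot\W(1)$ with $t_0=1$. Its fixed space is a submodule, spanned by the $\kk$-subspace $L=\bigoplus_{t_i=1}\V^{((i),2)}$. Since $e_0$ acts by $1\ot e_0+z\,e_0\ot k_0^{-1}$, comparing powers of $z$ shows that $L$ is stable under $1\ot e_0$. For $i\ne0$ we have $e_i(\vac\ot w)=\vac\ot e_iw$. So $\vac\ot\W\subset L$ by Lemma \ref{lem:connected}. If $u\ot\W\subset L$ for a weight vector $u$, then $f_iu\ot\W\subset L$ for $i\neq0$, by the formula for $\Delta(f_i)$. Hence $L=\W\ot\W$. \qed
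\smallskip

Put
\[
(p,\xi_i)=(1,-q^i)\quad(X=B),\qquad\qquad (p,\xi_i)=(2,-q^{2i-1})\quad(X=D).
\]

\begin{prop}\label{prop:spectral}
We have $\R_\e(z)=\sum_{i\ge0}\rho_i(z)\mc{P}_i$, where $\rho_i=1$ for $i\le0$ and
\[
\rho_i(z)=\frac{1-\xi_iz}{z-\xi_i}\,\rho_{i-p}(z)\qquad(i\ge1).
\]
Moreover, $\tr_\e(\R_\es(z))=\R_\e(z)$.
\end{prop}
\pf The last claim follows from Lemmas \ref{lem:tr} and \ref{lem:unique}. By Corollary \ref{cor:tr}, it then suffices to find the eigenvalues $\rho_i$ for $\e=\es$. Let
\[
F=f_0f_1\cdots f_{n-1}\quad(X=B),\qquad F=f_0(f_2\cdots f_{n-1})(f_1\cdots f_{n-1})\quad(X=D).
\]
Apply $F$ to a vector of $\W(x)\ot\W(y)$ whose particles are all at the site $n$. It carries $p$ particles to the left end, where $f_0$ can remove them only if they lie in one tensor factor. As in Lemma \ref{lem:tr}, $F$ therefore acts on such vectors by
\[
x^{-1}\,b_n^p\ot1+y^{-1}\,k_{\de_n}^p\ot b_n^p .
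\]
In the notation of \eqref{eq:w}, the coefficient of $u_{i-p-r}\ot u_r$ in $Fw_i$ is
\[
x^{-1}\kappa_r+y^{-1}(v^{-1}q^{i-p-r})^p\kappa_{r+p}=(x^{-1}-\xi_iy^{-1})\kappa_r .
\]
Thus $Fw_i=(x^{-1}-\xi_iy^{-1})w_{i-p}$ for $i\ge p$. For $p=2$ and $i=1$, note that $f_nw_1\equiv[2](u_2\ot u_0-u_0\ot u_2)$ modulo $u_1\ot u_1$, so that $Ff_nw_1=[2](x^{-1}-\xi_1y^{-1})w_0$. Since $\R(x/y)$ commutes with $F$ and exchanges $x$ and $y$, we get in all cases
\[
\rho_{i-p}\cdot(x^{-1}-\xi_iy^{-1})=\rho_i\cdot(y^{-1}-\xi_ix^{-1}).
\]
This is the stated recursion, with $z=x/y$. \qed
\smallskip

In particular, $\R(z)$ is an $R$-matrix, $\R(1)=\id$, and $\rho_i(z)\rho_i(z^{-1})=1$. If $\R_j$ denotes $\R$ acting on the factors $j$ and $j+1$, the Yang--Baxter equation takes the form
\begin{equation}\label{eq:YBE}
\R_j(s)\R_{j+1}(st)\R_j(t)=\R_{j+1}(t)\R_j(st)\R_{j+1}(s).
\end{equation}

\section{Fundamental representations and fusion construction}\label{sec:fusion}

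\subsection{Fundamental representations}
Put $\W_{0,\e}(x)=\W_\e(x)$, and for $l\ge1$ put
\[
\W_{l,\e}(x)=\operatorname{Ker}\R_\e(\xi_l^{-1})\ \subset\ \W_\e(x)\ot\W_\e(\xi_lx).
\]
We abbreviate $\W_{l,\e}(1)$ to $\W_l$. By Proposition \ref{prop:spectral} we have $\W_{l,\e}(x)=\tr_\e(\W_{l,\es}(x))$, so these are the modules of \cite[Section 6.4]{KLO26}.

For $i\in l+p\Z_+$, the function $\rho_i$ has a simple zero at $\xi_l^{-1}$ and a simple pole at $\xi_l$. The other $\rho_i$ are regular and non-zero at both points. Hence
\begin{equation}\label{eq:Wl}
\W_{l,\e}(x)=\bigoplus_{j\ge0}\V_\e^{((l+pj),2)}=\operatorname{Im}\big((z-1)\R_\e(\xi_lz)\big)\big|_{z=1}\qquad(l\ge1).
\end{equation}
This module is zero exactly when $\e=\ef$ and $l>m$. Otherwise it is irreducible, by Lemma \ref{lem:KKKO} with $M=\W(\xi_lx)$, $N=\W(x)$ and $r'=\R$.

Suppose that $\W_{l_1}$ and $\W_{l_2}$ are non-zero. Restricting a product of one, two or four copies of $\R$ gives an $R$-matrix for $(\W_{l_1},\W_{l_2})$. Let $\la_0=(\max(l_1,l_2),\min(l_1,l_2))$, which belongs to $\cP_\e$. The part of lowest degree of $\W_{l_1}\ot\W_{l_2}\subset\W^{\ot\ell}$ is $V_\e((l_1))\ot V_\e((l_2))$. So $\V_\e^{(\la_0,\ell)}$ occurs exactly once in $\W_{l_1}\ot\W_{l_2}$, by Proposition \ref{prop:typeA} and \eqref{eq:LH}.

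The \emph{normalized $R$-matrix} $\R_{l_1,l_2,\e}(z)$ is the $R$-matrix which is the identity on this component. If $l_1\ne l_2$, this involves an identification of two copies of the component, which affects only a constant factor. If one of the two modules is zero, we put $\R_{l_1,l_2,\e}=0$. Truncation preserves products of copies of $\R$ by Proposition \ref{prop:spectral}, and it preserves the distinguished component by Corollary \ref{cor:tr}. Hence, with compatible identifications,
\begin{equation}\label{eq:trR}
\tr_\e(\R_{l_1,l_2,\es}(z))=\R_{l_1,l_2,\e}(z).
\end{equation}

\begin{lem}\label{lem:real}
For every $l\ge0$, the map $\R_{l,l,\e}(z)$ is regular at $z=1$, and its value there is the identity.
\end{lem}
\pf We may assume $l\ge1$. Write $\xi=\xi_l$ and consider the operator
\[
T(z)=\R_2(z/\xi)\,\R_1(z)\R_3(z)\,\R_2(\xi z)
\]
on $\W^{\ot4}$. It restricts to an $R$-matrix for $(\W_l,\W_l)$, so it suffices to show that $T(z)=-\id+O(z-1)$ on $\W_l\ot\W_l$. All estimates are taken on a fixed weight space.

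Since $\R(1)=\id$, we have
\[
\R_1(z)\R_3(z)=\tfrac12\big(\R_1(z^2)+\R_3(z^2)\big)+O((z-1)^2).
\]
At $z=1$, the factor $\R_2(z/\xi)$ is regular and $\R_2(\xi z)$ has at most a simple pole. Hence, by \eqref{eq:YBE},
\begin{align*}
T(z)&=\tfrac12\sum_{j=1,3}\R_2(z/\xi)\R_j(z^2)\R_2(\xi z)+O(z-1)\\
&=\tfrac12\sum_{j=1,3}\R_j(\xi z)\R_2(z^2)\R_j(z/\xi)+O(z-1).
\end{align*}
On $\W_l\ot\W_l$ we have $\R_j(z/\xi)=O(z-1)$ for $j=1,3$, by the definition of $\W_l$. This cancels the pole of $\R_j(\xi z)$, so replacing $\R_2(z^2)$ by the identity makes an error $O(z-1)$. Finally, $\R(\xi z)\R(z/\xi)$ acts on a summand $\V^{((i),2)}$ of $\W_l$ by
\[
\frac{\rho_i(\xi z)}{\rho_i(\xi/z)}=-1+O(z-1),
\]
because $\rho_i$ has a simple pole at $\xi$. \qed

\subsection{Fusion construction}
Let $\mc{P}^+_\e$ be the set of pairs $(\bm l,\bm c)\in\Z_+^t\times(\kk^\times)^t$, $t\ge1$, such that $\R_{l_i,l_j,\e}(z)$ is regular at $c_i/c_j$ whenever $i<j$. For such a pair, compose the maps $\R_{l_i,l_j,\e}(c_i/c_j)$ along a reduced word for the longest permutation of $t$ letters. This gives a $\U_\e$-linear map
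\[
\mathbf{r}_\e:\W_{l_1,\e}(c_1)\ot\cdots\ot\W_{l_t,\e}(c_t)\longrightarrow\W_{l_t,\e}(c_t)\ot\cdots\ot\W_{l_1,\e}(c_1),
\]
which does not depend on the word, by the Yang--Baxter equation. Let $\W_\e(\bm l,\bm c)$ be its image.

\begin{thm}[{\cite[Theorem 6.11]{KLO26}}]\label{thm:main}
Let $X=B$ or $D$.
\begin{itemize}
\item[(1)] For $\e=\es,\eb,\ef$ and $(\bm l,\bm c)\in\mc{P}^+_\e$, the module $\W_\e(\bm l,\bm c)$ belongs to $\Oh_\e$, and it is zero or irreducible.
\item[(2)] For $\e=\eb,\ef$ we have $\mc{P}^+_\es\subset\mc{P}^+_\e$, and $\tr_\e(\W_\es(\bm l,\bm c))=\W_\e(\bm l,\bm c)$ for all $(\bm l,\bm c)\in\mc{P}^+_\es$.
\end{itemize}
\end{thm}
\pf (1) The module lies in $\Oh_\e$ by \eqref{eq:DinO}. For the rest we use induction on $t$. The case $t=1$ was settled in Lemma \ref{lem:connected} and after \eqref{eq:Wl}. For $t\ge2$, let $M=\W_{l_1}(c_1)$, and let $N$ be the module attached to $(l_2,\dots,l_t)$ and $(c_2,\dots,c_t)$. We may assume that $M,N\ne0$, so that $N$ is irreducible. The composite of the maps $\R_{l_1,l_j}(zc_1/c_j)$ for $j=t,\dots,2$ restricts to an $R$-matrix $r(z)$ for $(M,N)$, which is regular at $z=1$. Choosing a reduced word that first reverses the last $t-1$ factors, we see that $\W_\e(\bm l,\bm c)=\operatorname{Im}r(1)$. By Lemma \ref{lem:real}, we can apply Lemma \ref{lem:KKKO} with $r'=\R_{l_1,l_1}$.

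(2) By \eqref{eq:trR}, each $\R_{l_i,l_j,\e}(z)$ is a restriction of $\R_{l_i,l_j,\es}(z)$, so it has no additional poles, and $\tr_\e(\mathbf{r}_\es)=\mathbf{r}_\e$. Since truncation is exact, it preserves images. \qed

\appendix
\section{Truncation of arbitrary modules}\label{sec:app}

Theorem \ref{thm:main} involves only modules in $\mc{D}_\es$. To recover all of \eqref{eq:diagram}, we check the relations on the truncated space, which is easier than checking them in the algebra as in \cite[Proposition 3.1 and Appendix A]{KLO26}.

\begin{prop}
For $\e=\eb,\ef$, the operators $E_j,F_j,k_\mu$ make $\tr_\e$ an exact monoidal functor $\Oh_\es\to\Oh_\e$.
\end{prop}
\pf Exactness is clear, and compatibility with tensor products was shown in the proof of Lemma \ref{lem:tr}. Let $V\in\Oh_\es$. By Corollary \ref{cor:tr}, $\tr_\e(V)$ lies in $\mc{O}_\e$. Only the relations involving the node $0$ remain.

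We start with \eqref{eq:rel}. Put $h_i=[e_i,f_i]$. If $E_0=e_te_0$ with $t\in\{1,2\}$, then $e_t$ and $f_0$ kill $\tr_\e(V)$. With $\chi=\bq(\alpha_0,\alpha_t)$, we get on this space
\[
[E_0,F_0]=e_th_0f_t+f_0h_te_0=\gamma_0\gamma_t(\chi^{-1}-\chi)(k_0k_t-k_0^{-1}k_t^{-1}).
\]
The constant is the required one, since the identity applies to $V=\W_\es(x)$. For $j\neq0$, the two monomials in $[E_0,F_j]$ or $[E_j,F_0]$ have no index in common, unless $(X,\e,j)=(D,\ef,1)$. In that case the commutators are $f_1h_2e_0$ and $f_0h_2e_1$. They vanish because $[e_0,f_1]=[e_1,f_0]=0$ and $f_0,f_1$ kill $\tr_\e(V)$.

Let $(a_{ij})$ be the Cartan matrix of $\e$. The Serre relations of degree $1-a_{ij}$ in $E_i$ or $F_i$ follow from \eqref{eq:rel} whenever $E_i$ and $F_i$ act locally nilpotently (cf.\ \cite[Appendix B]{KMPY}). Indeed, restrict $E_j$ to a finite-dimensional submodule for the $i$-th copy of quantum $\mathfrak{sl}_2$. Under the adjoint action it is a lowest weight vector of weight $a_{ij}$ in a finite-dimensional module, and $F_j$ is treated likewise. This settles $\e=\ef$, where $\tr_\e(V)$ is finite-dimensional. It also settles $(i,j)=(1,0)$ for $\e=\eb$.

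Let $\e=\eb$. For $j\ge2$, the letters of $E_0$ commute with those of $E_j$, so only $(i,j)=(0,1)$ is left. If $X=B$, then $E_0=e_0$ and $E_1=e_2e_1$, and $e_2$ commutes with $e_0$. The required relation is $e_2$ times the Serre relation for $e_0$ and $e_1$.

If $X=D$, then $E_0=e_1e_0$ and $E_1=e_3e_2$. The Serre relations on $V$ include $e_0^2=e_1^2=0$ and
\[
Z:=e_0e_1e_2-e_1e_0e_2+[2](e_1e_2e_0-e_0e_2e_1)+e_2e_0e_1-e_2e_1e_0=0 .
\]
Consider the subspace of $V$ on which the site $1$ is empty. It is killed by $e_1$ and preserved by $e_2$ and $E_0$. On it, with $Y=e_1e_2e_0$, the equations $Z=0$ and $e_1Ze_0=0$ become
\[
[2]Y=E_0e_2+e_2E_0,\qquad E_0Y+YE_0=[2]E_0e_2E_0 .
\]
Eliminating $Y$ gives $E_0^2e_2-(q^2+q^{-2})E_0e_2E_0+e_2E_0^2=0$. It remains to multiply by $e_3$, which commutes with $E_0$.

The relations for the $F_j$ are obtained in the same way. In the last computation, $(f_1,f_0,f_2)$ takes the place of $(e_0,e_1,e_2)$. \qed

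{\small
\begin{thebibliography}{KLO26}

\bibitem[AY]{AY}
I. Angiono, H. Yamane, {\em The $R$-matrix of quantum doubles of Nichols algebras of diagonal type}, J. Math. Phys. \textbf{56} (2015) 021702, arXiv:1304.5752.

\bibitem[BKK]{BKK}
G. Benkart, S.-J. Kang, M. Kashiwara, {\em Crystal bases for the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$}, J. Amer. Math. Soc. \textbf{13} (2000) 295--331.

\bibitem[BR]{BR}
A. Berele, A. Regev, {\em Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987) 118--175.

\bibitem[CLW]{CLW}
S.-J. Cheng, N. Lam, W. Wang, {\em Super duality and irreducible characters of ortho-symplectic Lie superalgebras}, Invent. Math. \textbf{183} (2011) 189--224.

\bibitem[CFLW]{CFLW}
S. Clark, Z. Fan, Y. Li, W. Wang, {\em Quantum supergroups III. Twistors}, Comm. Math. Phys. \textbf{332} (2014) 415--436.

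\bibitem[GK]{GK}
O. Gabber, V. G. Kac, {\em On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. \textbf{5} (1981) 185--189.

\bibitem[He]{Hec}
I. Heckenberger, {\em Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra \textbf{323} (2010) 2130--2182.

\bibitem[KKKO]{KKKO}
S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, {\em Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015) 377--396.

\bibitem[Ka]{Kas02}
M. Kashiwara, {\em On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002) 117--175.

\bibitem[KKOP]{KKOP}
M. Kashiwara, M. Kim, S.-j. Oh, E. Park, {\em Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020) 1039--1077.

\bibitem[KMPY]{KMPY}
M. Kashiwara, T. Miwa, J.-U. H. Petersen, C. M. Yung, {\em Perfect crystals and $q$-deformed Fock spaces}, Selecta Math. (N.S.) \textbf{2} (1996) 415--499.

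\bibitem[KRS]{KRS}
P. P. Kulish, N. Yu. Reshetikhin, E. K. Sklyanin, {\em Yang--Baxter equation and representation theory: I}, Lett. Math. Phys. \textbf{5} (1981) 393--403.

\bibitem[KuO]{KO}
A. Kuniba, M. Okado, {\em Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations of $U_q(A^{(2)}_{2n})$, $U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$}, Comm. Math. Phys. \textbf{334} (2015) 1219--1244.

\bibitem[KL]{KL}
J.-H. Kwon, S.-M. Lee, {\em Affinization of $q$-oscillator representations of $U_q(\mathfrak{gl}_n)$}, Lett. Math. Phys. \textbf{113} (2023) 58.

\bibitem[KLO24]{KLO24}
J.-H. Kwon, S.-M. Lee, M. Okado, {\em Oscillator representations of quantum affine orthosymplectic superalgebras}, Comm. Math. Phys. \textbf{405} (2024) 101.

\bibitem[KLO26]{KLO26}
J.-H. Kwon, S.-M. Lee, M. Okado, {\em Oscillator representations of quantum affine orthosymplectic superalgebras II}, preprint (2026), arXiv:2610.28249.

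\bibitem[KwO]{KwO}
J.-H. Kwon, M. Okado, {\em Higher level $q$-oscillator representations for $U_q(C^{(1)}_n)$, $U_q(C^{(2)}(n+1))$ and $U_q(B^{(1)}(0,n))$}, Comm. Math. Phys. \textbf{385} (2021) 1041--1082.

\bibitem[KY]{KY}
J.-H. Kwon, J. Yu, {\em $R$ matrix for generalized quantum group of type $A$}, J. Algebra \textbf{566} (2021) 309--341, arXiv:2001.04119.

\bibitem[Lu]{Lu}
G. Lusztig, {\em Introduction to quantum groups}, Progress in Math. \textbf{110}, Birkh\"auser, 1993.

\end{thebibliography}}
\end{document}
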